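\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prp}[tm]{Proposition}
\newtheorem{lemma}[tm]{Lemma}
\newenvironment{pf}{\par\noindent{\bf Proof: }}{\qed\par\medskip}

\title{Cocomparability Bigraphs by the Lexicographic Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hell, Huang, Lin and McConnell characterized cocomparability bigraphs by
orientations, by invertible pairs, by edge-asteroids, and by their independence
graphs. We give a short proof of their full theorem. The main step is to order
the vertices of a bigraph that has no invertible pair. We do this by a single
rule: number the vertices by degree, and orient each implication class according
to its lexicographically least pair. One lemma on directed triangles shows that
the result is acyclic.
\end{abstract}

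\section{Introduction} \label{intro}

The subject of this paper is the characterization of cocomparability bigraphs
due to Hell, Huang, Lin and McConnell \cite{hhlm}, for which we offer a simpler
proof. Throughout, $G$ is a finite bipartite graph, or {\em bigraph}, with parts
$X$ and $Y$. It is a {\em cocomparability bigraph} if the rows and the columns of
its bi-adjacency matrix can be ordered, independently of each other, so as to
avoid the submatrix
\[ \mbox{\em Slash} = \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}. \]

Edges $xy$ and $x'y'$, where $x,x' \in X$ and $y,y' \in Y$, are
{\em independent} if $xy', x'y \notin E(G)$. Given linear orderings of $X$ and
$Y$, two disjoint edges {\em cross} if their ends come in one order in $X$ and
in the opposite order in $Y$. Avoiding {\em Slash} thus means that independent
edges never cross. The {\em independence graph} $I(G)$ has vertex set $E(G)$,
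with independence as its adjacency relation. A {\em comparability graph} is a
graph that has a transitive orientation.

We write $N(v)$ for the neighbourhood of a vertex $v$, and put
$N(e) = N(x) \cup N(y)$ for an edge $e = xy$. The edges of $G - N(e)$ are exactly
the edges independent of $e$. A {\em weak edge-asteroid} is a sequence of edges
$e_0, e_1, \dots, e_{2k}$, with $k \geq 1$, such that for every $i$ the edges
$e_{i+k}$ and $e_{i+k+1}$ lie in the same component of $G - N(e_i)$ (subscripts
modulo $2k+1$). In other words, some walk containing both edges has no vertex
adjacent to an end of $e_i$. If the $2k+1$ edges are distinct, they form an
{\em edge-asteroid} \cite{fhh}.

The main result of \cite{hhlm} is that {\em the cocomparability bigraphs are
exactly the bigraphs without edge-asteroids}. In its full form (Theorem 3.7 of
the arXiv version, whose numbering we follow) it is an equivalence of seven
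conditions, and we prove all of it as Theorem~\ref{main}.

The difficult step is to construct the orderings when $G$ has no invertible pair
(a notion recalled in Section~\ref{obs}). In \cite{hhlm} this is done by
normalizing pairs of walks and comparing them, case by case, with a third vertex.
Three corollaries of that analysis then support a two-stage procedure, which
orients one implication class at a time and examines the directed cycles that
might arise. A related theorem for reflexive graphs is proved in \cite{hhl}, also
by adding one class at a time and analysing shortest cycles. Here all pairs are
oriented at once, by formula (\ref{rule}). Since the result is a tournament on
each part, only triangles have to be examined.

Orienting each class according to its least member is the {\em lexicographic
method} of Hell and Huang \cite{hh}. Francis and Jacob \cite{fj} combined it with
a specially chosen vertex numbering, in their case a Lex-BFS ordering, to study
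threshold covers. We number by degree, which takes care of vertices with nested
neighbourhoods. Our Lemma~\ref{triangle} plays the role of the Triangle Lemma for
comparability graphs \cite{gallai,golumbic}. Its two configurations, $3K_2$ and
$C_6$, and the idea of keeping a third vertex fixed while a pair moves through
its class, already appear in \cite[Propositions 3.1 and 3.2]{hhlm}.

No result of \cite{hhlm} is assumed. Like that paper, we quote Gallai's theorem
on asteroids, but we need it only to make the edges of a weak edge-asteroid
distinct.

The plan is as follows. Section~\ref{obs} introduces the remaining notions and
proves the easy implications. Section~\ref{acyclic} constructs the orderings and
deduces the theorem. Section~\ref{concl} records the resulting algorithm and
shows that Gallai's theorem can be avoided as well.

\section{Orientations and obstructions} \label{obs}

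Let $\mathcal F$ be the set of ordered pairs of distinct vertices from the same
part of $G$. We say that $(a,b) \in \mathcal F$ {\em forces} $(a',b')$ if
\[ a' \in N(a) \setminus N(b) \quad\mbox{and}\quad b' \in N(b) \setminus N(a), \]
that is, if $aa'$ and $bb'$ are independent edges. Forcing is symmetric, and it
is preserved when both pairs are reversed. A {\em chain} is a sequence
$(a_0,b_0), \dots, (a_m,b_m)$ in which each pair forces the next. (The walks
$a_0 \dots a_m$ and $b_0 \dots b_m$ are then called {\em congruent} in
\cite{hhlm}.) The {\em implication class} of a pair consists of all pairs joined
to it by a chain, the pair itself included. Vertices $u,v$ form an
{\em invertible pair} if $(u,v)$ and $(v,u)$ are in the same class.

Both $X$ and $Y$ are cliques in the complement $\overline{G}$. As in \cite{hhlm},
an {\em orientation} of $\overline{G}$ directs the edges inside these two cliques
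only, so it consists of a tournament on $X$ and a tournament on $Y$. It is
{\em $T$-free} if there are no independent edges $xy', x'y$ of $G$ with
$x \to x'$ and $y \to y'$. Equivalently,
\begin{equation} \label{force}
\mbox{if $a \to b$ and $(a,b)$ forces $(a',b')$, then $a' \to b'$.}
\end{equation}

\begin{prp} \label{orient}
A bigraph $G$ is a cocomparability bigraph if and only if $\overline{G}$ has an
acyclic $T$-free orientation. If $\overline{G}$ has any $T$-free orientation,
then $G$ has no invertible pair.
\end{prp}

\begin{pf}
Acyclic tournaments are the same as linear orderings, and for these
(\ref{force}) says that independent edges do not cross. For the second statement,
(\ref{force}) shows that if $u \to v$, then every pair in the class of $(u,v)$ is
an arc. So $(v,u)$ is not in that class.
\end{pf}

\begin{prp} \label{comp}
If $G$ is a cocomparability bigraph, then $I(G)$ is a comparability graph.
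\end{prp}

\begin{pf}
Take orderings $\prec$ of $X$ and $Y$ in which independent edges do not cross.
For independent edges put $xy \to x'y'$ when $x \prec x'$, and hence
$y \prec y'$. Suppose $xy \to x'y' \to x''y''$. If $xy''$ or $x''y$ were an edge,
it would be independent of $x'y'$ and would cross it. Therefore $xy$ and
$x''y''$ are independent, and $xy \to x''y''$.
\end{pf}

It is convenient to list the edges of a weak edge-asteroid in another order. Call
a cyclic sequence of edges $w_0, \dots, w_{n-1}$ a {\em ring} if, for every $t$,
the edges $w_{t-1}$ and $w_{t+1}$ lie in the same component of $G - N(w_t)$.
(Rings correspond to closed walks in the knotting graph \cite{gallai} of $I(G)$.)
For $n = 2k+1$, the substitution $w_t = e_{tk}$ permutes the subscripts, and it
places $e_i$ between $e_{i+k+1}$ and $e_{i+k}$. Thus {\em weak edge-asteroids are
just rings of odd length, reindexed.}

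\begin{prp} \label{parity}
If $I(G)$ is a comparability graph, then $G$ has no weak edge-asteroid.
\end{prp}

\begin{pf}
Orient $I(G)$ transitively. If edges $f,f'$ of $G - N(e)$ share an end, then they
are not adjacent in $I(G)$, so we cannot have $f \to e \to f'$. Hence the edges
of one component of $G - N(e)$ are all directed towards $e$ or all away from $e$.
Sources and sinks therefore alternate around any ring, and its length is even.
\end{pf}

The next construction is a variant of the one in \cite[Theorem 4.1]{hhlm}.

\begin{prp} \label{weak}
If $G$ has an invertible pair, then it has a weak edge-asteroid.
\end{prp}

\begin{pf}
Take a chain $(a_0,b_0), \dots, (a_m,b_m)$ with $(a_m,b_m) = (b_0,a_0)$, and
extend it by $(a_{m+1},b_{m+1}) = (b_1,a_1)$. Put $g_i = a_ia_{i+1}$ and
$h_i = b_ib_{i+1}$, so that $g_m = h_0$ and $h_m = g_0$. Then $h_i$ is
independent of $g_i$. For $i < m$ it is also independent of $g_{i+1}$, since
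$b_ia_{i+1}$ and $b_{i+1}a_{i+2}$ are non-edges. So in the cyclic sequence
\[ g_0, h_0, g_1, h_1, \dots, g_{m-1}, h_{m-1}, g_m \]
consecutive edges are independent, while edges two steps apart have a common end.
This is a ring of length $2m+1$.
\end{pf}

An {\em asteroid} in a graph $H$ consists of distinct vertices
$v_0, \dots, v_{2k}$, with $k \geq 1$, such that for every $i$ some path from
$v_{i+k}$ to $v_{i+k+1}$ avoids $v_i$ and its neighbours (subscripts modulo
$2k+1$). Gallai \cite{gallai} proved that {\em $\overline{H}$ is a comparability
graph if and only if $H$ has no asteroid.}

\begin{prp} \label{distinct}
If $G$ has a weak edge-asteroid, then it has an edge-asteroid.
\end{prp}

\begin{pf}
By Proposition~\ref{parity} and Gallai's theorem, $\overline{I(G)}$ has an
asteroid $e_0, \dots, e_{2k}$. Its path from $e_{i+k}$ to $e_{i+k+1}$ consists of
edges of $G - N(e_i)$, and consecutive ones share an end or are joined by an edge
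of $G$. So they all lie in one component of $G - N(e_i)$.
\end{pf}

\section{The lexicographic orientation} \label{acyclic}

Suppose that $G$ has no invertible pair. Name its vertices $1, 2, \dots, |V(G)|$
in order of non-increasing degree, and compare pairs in $\mathcal F$
lexicographically. Let $\mu(a,b)$ be the least pair in the implication class of
$(a,b)$. Since $\mu(a,b) \neq \mu(b,a)$, the rule
\begin{equation} \label{rule}
a \to b \quad\mbox{if and only if}\quad \mu(a,b) < \mu(b,a)
\end{equation}
defines an orientation of $\overline{G}$. It satisfies (\ref{force}), because if
$(a,b)$ forces $(a',b')$, then $\mu(a,b) = \mu(a',b')$ and
$\mu(b,a) = \mu(b',a')$. It also has the following property:
\begin{equation} \label{nested}
\mbox{if $a \to b$ and $N(b) \setminus N(a) \neq \emptyset$, then
$N(a) \setminus N(b) \neq \emptyset$.}
\end{equation}
Indeed, if $N(a)$ is a proper subset of $N(b)$, then $b < a$, and each of $(a,b)$
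and $(b,a)$ is alone in its class; so $b \to a$.

By a {\em triangle} $abc$ we mean a directed cycle $a \to b \to c \to a$. The
{\em trace} of a vertex $v$ on this triangle is $N(v) \cap \{a,b,c\}$. We say
that $v$ {\em singles out} $c$ if its trace is $\{c\}$ or $\{a,b\}$.

\begin{lemma} \label{triangle}
Let $abc$ be a triangle, and let $(a,b)$ force $(a',b')$. Then some vertex $c'$
singles out $c$. For every such $c'$, $a'b'c'$ is a triangle in which $c$ singles
out $c'$.
\end{lemma}

\begin{pf}
First, {\em two non-empty traces on $abc$ cannot be complementary.} By rotation,
it suffices to consider vertices $u,v$ with traces $\{a\}$ and $\{b,c\}$. Then
$(u,v)$ forces both $(a,b)$ and $(a,c)$, so by (\ref{force}) the arc $a \to b$
gives $u \to v$ and then $a \to c$, which is false.

The trace of $a'$ is $\{a\}$ or $\{a,c\}$, and that of $b'$ is $\{b\}$ or
$\{b,c\}$. As they are not complementary, there are two cases.

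{\em Case 1: $a',b'$ have traces $\{a\}, \{b\}$.} Since $c \to a$ and
$a' \in N(a) \setminus N(c)$, by (\ref{nested}) some vertex lies in
$N(c) \setminus N(a)$. Its trace is not complementary to $\{a\}$, so it is
$\{c\}$. Thus $\{c\}$ occurs as a trace, and consequently $\{a,b\}$ does not.

{\em Case 2: $a',b'$ have traces $\{a,c\}, \{b,c\}$.} Since $b \to c$ and
$a' \in N(c) \setminus N(b)$, by (\ref{nested}) some vertex lies in
$N(b) \setminus N(c)$. Its trace is not complementary to $\{a,c\}$, so it is
$\{a,b\}$. Thus $\{a,b\}$ occurs as a trace, and consequently $\{c\}$ does not.

So $c'$ exists, and for every choice of it the adjacencies in the two cases are,
respectively,
\[
\begin{array}{c|ccc}
  & a' & b' & c' \\ \hline
a & 1 & 0 & 0 \\
b & 0 & 1 & 0 \\
c & 0 & 0 & 1
\end{array}
\qquad\mbox{and}\qquad
\begin{array}{c|ccc}
  & a' & b' & c' \\ \hline
a & 1 & 0 & 1 \\
b & 0 & 1 & 1 \\
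c & 1 & 1 & 0
\end{array}
\]
The arcs $(b,c)$ and $(c,a)$ force $(b',c')$ and $(c',a')$, in this order on the
left and in the opposite order on the right. Also $(a,b)$ forces $(a',b')$. By
(\ref{force}), $a'b'c'$ is a triangle, and the last row shows that $c$ singles
out $c'$.
\end{pf}

\begin{prp} \label{noCycle}
If $G$ has no invertible pair, then {\rm (\ref{rule})} defines an acyclic
$T$-free orientation of $\overline{G}$.
\end{prp}

\begin{pf}
We have seen that it is $T$-free. A tournament without triangles is acyclic, so
suppose there is a triangle. Let $b$ be the least vertex that lies on one, say on
$abc$, and let $(p,q) = \mu(a,b)$. From $a \to b$ we get
$(p,q) < \mu(b,a) \leq (b,a)$, so $p \leq b$.

Take a chain $(a_0,b_0), \dots, (a_m,b_m)$ from $(a,b)$ to $(p,q)$, and apply
Lemma~\ref{triangle} at each step. The first step provides a vertex $c'$, and
from then on $c$ and $c'$ single each other out in turn. Hence $a_ib_ic$ is a
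triangle for even $i$, and $a_ib_ic'$ is a triangle for odd $i$.

In particular $p$ lies on a triangle, so $p = b$. Then $p$ is in the same part as
$a$, so $m$ is even and $pqc$ is a triangle. This gives $c \to b$, whereas
$b \to c$.
\end{pf}

All the implications are now in place.

\begin{tm}[Hell, Huang, Lin and McConnell \cite{hhlm}] \label{main}
For a bigraph $G$, these seven conditions are equivalent:
\begin{description}
\item{(i)} $G$ is a cocomparability bigraph;
\item{(ii)} $\overline{G}$ admits an acyclic $T$-free orientation;
\item{(iii)} $\overline{G}$ admits a $T$-free orientation;
\item{(iv)} $G$ has no invertible pair;
\item{(v)} $G$ has no weak edge-asteroid;
\item{(vi)} $G$ has no edge-asteroid;
\item{(vii)} $I(G)$ is a comparability graph.
\end{description}
\end{tm}

\begin{pf}
Proposition~\ref{orient} gives
(i) $\Leftrightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv), and
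Proposition~\ref{noCycle} gives (iv) $\Rightarrow$ (ii).
Propositions~\ref{comp}, \ref{parity} and \ref{weak} give
(i) $\Rightarrow$ (vii) $\Rightarrow$ (v) $\Rightarrow$ (iv). Finally, every
edge-asteroid is a weak one, so (v) $\Leftrightarrow$ (vi) by
Proposition~\ref{distinct}.
\end{pf}

\section{Conclusions} \label{concl}

The proof is also a certifying recognition algorithm. The implication classes are
the components of the forcing relation on $\mathcal F$, so a graph search finds
them in time $O(|V(G)|^2 + |E(G)|^2)$. If some class contains a pair and its
reverse, Proposition~\ref{weak} produces a weak edge-asteroid. Otherwise
(\ref{rule}) gives orderings that avoid {\em Slash}.

Gallai's theorem was used only in Proposition~\ref{distinct}. Although the proof
of Theorem~\ref{main} is complete, we add a direct argument for that step. With
it, the theorem depends on no quoted result at all.

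\begin{prp} \label{shortest}
The edges of a shortest odd ring are distinct.
\end{prp}

\begin{pf}
Let $w_0, \dots, w_{n-1}$ be a shortest odd ring, and let $C_t$ be the component
of $G - N(w_t)$ containing $w_{t-1}$ and $w_{t+1}$. Two distinct, non-consecutive
positions $s,t$ form a {\em chord} if $w_s \subseteq C_t$ and
$w_t \subseteq C_s$. There is no chord, since it would split the ring into two
shorter rings of total length $n+2$, one of them odd.

Suppose $w_0 = w_j$ with $0 < j < n$, and write $B = C_j$. Consecutive edges are
independent, so $2 \leq j \leq n-2$. If $B = C_0$, then $w_0, \dots, w_{j-1}$ and
$w_j, \dots, w_{n-1}$ are shorter rings, one of them odd. So $B \neq C_0$, which
also gives $3 \leq j \leq n-3$. We shall prove that $B \subseteq C_1$. By the
symmetry between positions $0$ and $j$, we then have $C_0 \subseteq C_{j+1}$ as
well. Thus $1$ and $j+1$ form a chord, a contradiction.

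Suppose $B$ lies in a component of $G - N(w_t)$ other than $C_t$, as it does for
$t = 0$. Then no edge joins $B$ to $C_t$, and therefore
\begin{description}
\item{(a)} $B$ lies in a single component of $G - N(w_{t+1})$, and in a single
component of $G - N(w_{t-1})$;
\item{(b)} for every edge $f$ of $B$, the edges $w_{t-1}$ and $w_{t+1}$ lie in
the same component of $G - N(f)$.
\end{description}
Starting from $0$, apply (a) repeatedly in both directions until reaching the
first positions $p > 0$ and $q < 0$ with $B \subseteq C_p$ and
$B \subseteq C_q$. They exist, with $p \leq j-2$ and $q \geq j+2-n$, because
$C_{j-2}$ and $C_{j+2}$ each contain an edge of $B$. Statement (b) holds whenever
$q < t < p$.

If $p$ is even, then (b) with $f = w_{j+1}$ puts $w_p$ in the same component of
$G - N(f)$ as $w_0 = w_j$, namely $C_{j+1}$. Since
$w_{j+1} \subseteq B \subseteq C_p$, the positions $p$ and $j+1$ form a chord.
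Likewise, if $q$ is even, then $q$ and $j-1$ form a chord. So $p$ and $q$ are
odd. By (b), replacing $w_{q+1}, \dots, w_{p-1}$ with a single edge of $B$ now
gives a ring of odd length $n - (p-q) + 2$. Minimality yields $p - q = 2$, so
$p = 1$ and $B \subseteq C_1$.
\end{pf}

\end{document}
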